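\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\E{\mathscr E}
\def\G{\mathcal G}
\def\RR{\mathcal R}
\def\W{\mathring W^{2,p}}
\def\tr{\operatorname{tr}}
\def\eps{\varepsilon}
\def\Crad{C_{\rm rad}}
\def\jt{\langle t\rangle}
\title{Sharp second-order affine Sobolev inequalities\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-order affine Sobolev inequality has the same best constant as the weaker Euclidean inequality, and its extremals are affine images of radial functions. We prove that both facts hold at order two when $N/\Lambda\le p<N/2$, where $\Lambda$ is arbitrary and the dimension $N$ is large in terms of $\Lambda$. We also obtain a sharp affine Sobolev--Lorentz inequality and a sharp affine Adams inequality, with explicit constants. For the Euclidean inequality, we prove that extremals are radial for all large $p$ and all $N>2p$. The main tool is a symmetrization inequality for the Hessian, based on Minkowski's inequality for the total mean curvature.
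\end{abstract}

\section{Introduction}
Zhang \cite{Z} for $p=1$, and Lutwak, Yang and Zhang \cite{LYZ} for $1<p<N$, discovered that the norm $\|\nabla f\|_{L^p}$ in the Sobolev inequality may be replaced by a mean of negative order of the norms $\|\partial_\xi f\|_{L^p}$. The new quantity is smaller and invariant under $\mathrm{SL}_N$, and yet \emph{the best constant does not change}. The same phenomenon was found for the Moser--Trudinger inequality by Cianchi, Lutwak, Yang and Zhang \cite{CLYZ}, and for fractional orders less than one by Haddad and Ludwig \cite{HL}.

Bullion-Gauthier \cite{BG1} introduced affine energies of higher order. At order two, with $d\xi$ the uniform probability measure on $\Sp=\Sp^{N-1}$, the affine energy and its Euclidean counterpart are, up to a common normalization,
\[
\E(f)=\Big(\int_\Sp\|\partial_\xi^2f\|_{L^p}^{-N/2}d\xi\Big)^{-2/N},\qquad
[f]=\Big(\int_\Sp\|\partial_\xi^2f\|_{L^p}^{p}\,d\xi\Big)^{1/p}.
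\]
One has $\E(f)\le[f]$, with equality for radial $f$. Let $1<p<N/2$, $q=Np/(N-2p)$ and $\W=\{f\in L^q;\ D^2f\in L^p\}$. It is proved in \cite{BG1} that $\|f\|_{L^q}\le C\E(f)$ on $\W$, and in \cite{BG2} that extremals exist.

These works leave open whether the best constant is the Euclidean one, and what the extremals look like. The obstacle is that rearrangement does not preserve second-order Sobolev spaces; see \cite{Ci}. For $p\ne2$, the semi-norm $[f]$ is not a multiple of $\|\Delta f\|_{L^p}$, and we know of no such $p$ for which even the extremals of $\|f\|_{L^q}\le C[f]$ were known to be radial.

We answer both questions in high dimensions, for all exponents outside an arbitrarily small proportion of the interval $(1,N/2)$. Set
\[
\Crad=\sup\{\|U\|_{L^q}/[U];\ U\in\W\setminus\{0\}\text{ radial}\}.
\]

\begin{theo}\label{T1}
For each $\Lambda>2$ there exists $N_0$ such that, if $N\ge N_0$ and $N/\Lambda\le p<N/2$, then
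\[
\|f\|_{L^q}\le\Crad\,\E(f),\qquad\forall f\in\W .
\]
The constant is attained. The extremals are exactly the functions $U(T(x-x_0))$, where $T\in\mathrm{GL}_N$, $x_0\in\R^N$, and $U$ is a radial function attaining $\Crad$. Every such $U$ is strictly monotone in $|x|$.
\end{theo}

For the Lorentz space $L^{q,p}\subset L^q$, and at the endpoint $p=N/2$, the constants are explicit. Let $f^*$ be the symmetric decreasing rearrangement of $|f|$, and set
\[
\|f\|_{L^{q,p}}=\big\||x|^{-2}f^*\big\|_{L^p},\qquad \alpha=\frac Np-2,\qquad M=\int_\Sp\Big|1-\frac Np\xi_1^2\Big|^pd\xi .
\]

\begin{theo}\label{T2}
In the range of Theorem \ref{T1}, we have $\|f\|_{L^{q,p}}\le\alpha^{-1}M^{-1/p}\E(f)$ for each $f\in\W$. The constant is optimal.
\end{theo}

\begin{theo}\label{T3}
Let $N$ be large, $p=N/2$, and $a_N=N(\sigma_NM)^{2/(N-2)}$, where $\sigma_N$ is the area of $\Sp$. If $\Omega\subset\R^N$ is open and bounded, $f\in C_c^\infty(\Omega)$ and $\E(f)\le1$, then
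\[
\int_\Omega\exp\big(a_N|f|^{N/(N-2)}\big)\,dx\le C_N|\Omega| .
\]
This fails if $a_N$ is replaced by a larger number.
\end{theo}

In the Euclidean case, the ratio $N/p$ need not be bounded.

\begin{theo}\label{T4}
There is an absolute constant $p_0$ such that, for $p\ge p_0$ and $N>2p$, the inequalities of Theorems \ref{T1} and \ref{T2} hold and are sharp with $[f]$ in place of $\E(f)$. Extremals of $\|f\|_{L^q}\le\Crad[f]$ exist, and each is radial and strictly monotone about some point.
\end{theo}

We do not estimate $N_0$ or $p_0$, and we do not prove uniqueness of the radial profile. Our method does not cover small exponents or orders above two.

As in \cite{BG1}, we start from a well-chosen unimodular transformation. Ours turns $\E(f)^p$ into an average of $\|\partial_\xi^2f\|_{L^p}^p$ against an isotropic density $\varrho$, with a gain that measures the distance from $\varrho$ to $1$. When $\varrho$ is close to $1$, we test $D^2f$ against matrices adapted to the level sets of $|f|$. This produces the Laplacian, which we treat by Talenti's method \cite{Ta}, and the mean curvature of the level sets, which we bound by the Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. Wulff's inequality controls the anisotropy. When $\varrho$ is far from $1$, concentration of measure shows that the gain exceeds any possible loss.

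Curvature integrals of level sets were used earlier for Hessian equations \cite{Tr} and in geometric Sobolev inequalities \cite{CS}. The sharp Adams inequality for the Hilbert--Schmidt norm of $D^2f$ is due to Shafrir and Spector \cite{SS}. Theorem \ref{T3} follows their scheme of reduction to a potential estimate.

The paper is arranged as follows. Section \ref{S2} contains preliminaries. In Section \ref{S3}, we state three propositions and derive the theorems from them. Section \ref{S4} studies anisotropic norms on matrices. The propositions are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}.

\section{Norms on matrices and a unimodular transformation}\label{S2}
We adopt the following conventions.
\begin{enumerate}[(a)]
\item We assume that $2p\le N\le\Lambda p$ and that $p$ is large. Constants $c,C$ depend only on $\Lambda$, and $o(1)$ refers to $p\to\infty$. In Lemma \ref{Lrad}, in Proposition \ref{P2}, and in Proposition \ref{P1} for $\varrho=1$, the upper bound on $N$ is not used and all estimates are uniform in $N$.
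\item $\|\cdot\|_r$ is the norm of $L^r(\Sp,d\xi)$, and $\omega_N=\sigma_N/N$. Radial functions are viewed as functions of $r=|x|$; their norms are taken in $\R^N$.
\item For a symmetric matrix $A$, $A^\circ$ is its traceless part and $|A|$ its Hilbert--Schmidt norm.
\item A probability density $\varrho$ on $\Sp$ is \emph{isotropic} if $\int\xi\otimes\xi\,\varrho\,d\xi=I/N$. We set $\|A\|_\varrho=(\int|\xi\cdot A\xi|^p\varrho\,d\xi)^{1/p}$ and denote the dual norm by $\|\cdot\|_\varrho^*$. We omit $\varrho$ when $\varrho=1$. Isotropy gives $|\tr A|\le N\|A\|_\varrho$.
\item For $\nu\in\Sp$, we write $z=\sqrt N\,\xi\cdot\nu$ and $\Sigma_\lambda(\nu)=I+\lambda(I-\nu\otimes\nu)$.
\item $\G=N(-\Delta)^{-1}$. For radial $g$, we set $n_g(r)=r^{2-N}\int_0^rg(t)t^{N-1}dt$, so that $\G g=N\int_r^\infty n_g\,dt/t$.
\end{enumerate}

We recall some known results. Let $\Omega$ be a smooth bounded open set of volume $\omega_Nr^N$, with normal $\nu$ and mean curvature $H$ (the sum of the principal curvatures). Set $P=\sigma_Nr^{N-1}$. The volumetric Minkowski inequality \cite{AFM} states that
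\begin{equation}\label{mink}
\int_{\partial\Omega}|H|\ge(N-1)P/r .
\end{equation}
For continuous $\varphi>0$ on $\Sp$, Wulff's inequality for $\{x;\ x\cdot\nu\le\varphi(\nu)\ \forall\nu\}$, followed by Jensen's inequality, gives
\begin{equation}\label{wulff}
\int_{\partial\Omega}\varphi(\nu)\ge P\int_\Sp\ \inf_{\nu\cdot\omega>0}\frac{\varphi(\nu)}{\nu\cdot\omega}\,d\omega .
\end{equation}
Each quadratic form $R\ne0$ satisfies, with absolute constants,
\begin{equation}\label{quad}
\|R\|_\infty\le N\|R\|_2,\qquad\|R\|_4\le C\|R\|_2,\qquad\int_{\{|R|\le\eps\|R\|_2\}}d\xi\le C\sqrt\eps .
\end{equation}
The last two bounds follow by homogeneity from Gaussian hypercontractivity and from the Carbery--Wright inequality \cite{CW}. Hardy's inequalities read, for $\alpha>0$ and $a\ge0$,
\begin{equation}\label{hardy}
\|n_g\|_{L^{p'}}\le\frac1\alpha\|r^2g\|_{L^{p'}},\qquad
\Big\|\int_r^\infty\Big(\frac rt\Big)^an\,\frac{dt}t\Big\|_{L^{p'}}\le\frac{\|n\|_{L^{p'}}}{a+N/p'} .
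\end{equation}
By Riesz's rearrangement inequality, if $\mathcal K,k\ge0$ and $g\ge0$ is radial and nonincreasing, then
\begin{equation}\label{riesz}
|f|\le\mathcal K*k\quad\Longrightarrow\quad\int f^*g\le\int(\mathcal K^**k^*)\,g .
\end{equation}
Finally, integrating the spherical means of $f\in C_c^\infty$ by parts gives
\begin{equation}\label{repr}
\sigma_N\big(N-2+(N-1)\lambda\big)f(y)=-\int|x|^{2-N}\,\Sigma_\lambda(x/|x|):D^2f(y+x)\,dx .
\end{equation}

We next compute the dual norm of $\Sigma_\lambda$. For $0\le\tau\le8/5$, set
\[
A_\tau=I-\frac{N\tau}p\nu\otimes\nu,\qquad Q_\tau=\xi\cdot A_\tau\xi=1-\frac{\tau z^2}p,\qquad h_\tau=|Q_\tau|^{p-2}Q_\tau ,
\]
and let $M_\tau=\int|Q_\tau|^p$, $\bar h_\tau=\int h_\tau$. Thus $M_1=M$. Define $\ell(\tau)$ and $\lambda(\tau)$ by $N\int h_\tau\,\xi\otimes\xi\,d\xi=e^{-\ell}\Sigma_\lambda(\nu)$. Both vanish at $\tau=0$.

\begin{lemma}\label{Lrad}
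As $p\to\infty$, we have, in $C^1[0,8/5]$,
\[
M_\tau,\ \bar h_\tau\to(1+2\tau)^{-1/2},\qquad\ell\to\tfrac32\log(1+2\tau),\qquad\lambda\to2\tau .
\]
Moreover, $\int_{\{Q_\tau<0\}}(1+|Q_\tau|^p)\,d\xi\le Ce^{-cp}$.
\end{lemma}
\begin{proof}
Since $\frac85u-1\le e^{0.49u}$ for $u\ge0$, we have $|Q_\tau|^p\le e^{0.49z^2}$. The density of $z$ tends to the standard Gaussian density and is at most $Ce^{-0.495z^2}$ for large $N$. This gives the last assertion, because $z^2>5p/8$ where $Q_\tau<0$. The limits follow by dominated convergence from $h_\tau\to e^{-\tau z^2}$ and
\[
e^{-\ell}=\int h_\tau z^2,\qquad(1+\lambda)e^{-\ell}=\int h_\tau\,\frac{N-z^2}{N-1}.\qedhere
\]
\end{proof}

For $s>0$ and $0\le B\le3s$, set $\phi(s,B)=\|s\Sigma_{B/s}(\nu)\|^*$. Define $\tau\le1.51$, $b$ and $b_0$ by
\begin{equation}\label{defb}
\lambda(\tau)=B/s,\qquad b^{p-1}=Nse^{\ell(\tau)},\qquad b_0^{p-1}=Ns .
\end{equation}
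Then $s\Sigma_{B/s}$ is the gradient of $\|\cdot\|^p/p$ at $bA_\tau$. By Legendre duality,
\begin{equation}\label{leg}
\begin{aligned}
\phi^{p'}&=\|bA_\tau\|^p=N(1-\tau/p)\,bs+(N-1)\,bB,\\
d(\phi^{p'}/p')&=N(1-\tau/p)\,b\,ds+(N-1)\,b\,dB .
\end{aligned}
\end{equation}
Testing against $I$ and $A_1$, we also find
\begin{equation}\label{low}
\phi\ge Ns+(N-1)B,\qquad \phi\ge M^{-1/p}\big(Ns/p'+(N-1)B\big).
\end{equation}
The second inequality is an equality when $B/s=\lambda_1:=\lambda(1)$.

We now choose the transformation. Set $\vartheta=N/(N+2p)$, which lies in $[1/2,\Lambda/(\Lambda+2)]$. Fix a large $L=L(\Lambda)$. To a density $\varrho$ we associate
\[
\varrho_1=\varrho\,\mathbf 1_{\{\varrho\le L\}},\qquad m=\varrho_1-1,\qquad\eta=-\int m,\qquad\delta=\eta+\|m\|_2^2 .
\]

\begin{lemma}\label{Lpos}
\begin{enumerate}[(1)]
\item Let $f\ne0$ belong to $\W$ or to $C_c^\infty$. After composing $f$ with an element of $\mathrm{SL}_N$, there is a positive, continuous, isotropic density $\varrho$ such that $k(x):=\|D^2f(x)\|_\varrho$ satisfies $\|k\|_{L^p}^p=\|\varrho\|_\vartheta\,\E(f)^p$.
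\item We have $\|\varrho\|_\vartheta\le\exp(-0.9\eta-2c_1\|m\|_2^2)$ for some $c_1=c_1(\Lambda)>0$.
\item If $\|\varrho\|_\vartheta\ge1/2$, then $\{\varrho_1\ge c\}$ has measure at least $c$. In particular, $1-\eta\ge c^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite{BG1}, $E(\xi)=\|\partial_\xi^2f\|_{L^p}^p$ is positive and $\E$ is $\mathrm{SL}_N$-invariant. The set $Z=\{y;\ \|\partial_y^2f\|_{L^p}\le1\}$ is a compact neighbourhood of $0$, and it becomes $T^{-1}Z$ when $f$ becomes $f\circ T$. We may thus assume that $Z$ minimizes $\int_Z|y|^{2p}$ in its $\mathrm{SL}_N$-orbit. Then $\int_Z|y|^{2p-2}y\otimes y$ is a multiple of $I$. In polar coordinates, this says that the density $\varrho$ proportional to $E^{-1-N/2p}$ is isotropic. Direct substitution gives $\int E\varrho=\|\varrho\|_\vartheta\E(f)^p$.

(2) Let $e(x)=\vartheta x+1-\vartheta-x^\vartheta$. For large $L$, we have $e(x)\ge\vartheta(0.9x+1)$ if $x>L$, and $e(x)\ge c(x-1)^2$ if $x\le L$. Now use $\|\varrho\|_\vartheta^\vartheta=1-\int e(\varrho)$.

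(3) We have $\int\varrho_1^\vartheta\ge1/2-L^{\vartheta-1}\ge1/4$, and $\varrho_1\le L$.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T4}}\label{S3}
From now on, $\varrho$ is positive, continuous and isotropic, and $k=\|D^2f\|_\varrho$. We set
\[
\bar\delta=0.85\eta+c_1\|m\|_2^2,\qquad c_*=1-\log\sqrt3=0.45\ldots
\]
When $N>2p$, the letter $X$ stands for $L^q$ or $L^{q,p}$. For $X=L^q$, let $C_X=\Crad$ and let $D_X$ be the norm of $\G:L^p\to L^q$. For $X=L^{q,p}$, let $C_X=\alpha^{-1}M^{-1/p}$ and $D_X=p'/\alpha$. By \eqref{hardy} and \eqref{riesz}, $\|\G k\|_X\le D_X\|k\|_{L^p}$ in both cases.

Let $g\ge0$ be radial. A \emph{pair for $g$} consists of a positive $s\in C^1(0,\infty)\cap L^{p'}$ and a continuous $B$ such that, with $\Gamma=-r\,ds/dr$,
\[
\Gamma+(N-1)B=n_g,\qquad 0\le B\le3s,\qquad\Gamma\ge pB/2 .
\]
The first proposition plays the role of the P\'olya--Szeg\H o inequality.

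\begin{prop}\label{P1}
There is $\delta_0=\delta_0(\Lambda)>0$ such that, if $\delta\le\delta_0$ and $(s,B)$ is a pair for $g$, then
\begin{equation}\label{PS}
\int f^*g\le e^{\bar\delta/p}\,\|k\|_{L^p}\|\phi(s,B)\|_{L^{p'}},\qquad\forall f\in\W .
\end{equation}
Suppose that equality holds, $\varrho=1$, $\Gamma>0$, and $f^*$ is $C^1$ with negative derivative on $(0,\infty)$. Then $f$ or $-f$ is a translate of $f^*$.
\end{prop}

\begin{prop}\label{P2}
Let $N>2p$. Each nonzero, radial, nonincreasing $g\in L^{q'}$ has a pair with $\Gamma>0$ and $\|\phi(s,B)\|_{L^{p'}}\le\Crad\|g\|_{L^{q'}}$. The inequality is strict unless $g$ is $C^1$ with negative derivative on $(0,\infty)$. Moreover, $\Crad$ is attained, and $\Crad^p\ge(e^{-c_*}-o(1))D_{L^q}^p$.
\end{prop}

\begin{prop}\label{P3}
Let $\eps>0$, let $p$ be large in terms of $\eps$ and $\Lambda$, and assume that $\|\varrho\|_\vartheta\ge1/2$. Set $\Theta^p=e^{-(1-\eta)c_*+\eps}$, and let $f\in C_c^\infty$.
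\begin{enumerate}[(1)]
\item If $0\le\alpha\le\alpha_0(\eps)$, then $|f|\le\mathcal K*k$, where $\mathcal K^*$ is at most $\Theta$ times the kernel of $\G$.
\item If $\alpha>0$, then $\|f\|_X\le\Theta D_X\|k\|_{L^p}$.
\end{enumerate}
\end{prop}

Assuming these three statements, we prove the theorems.

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}]
We first claim that
\begin{equation}\label{near}
\|f\|_X\le e^{\bar\delta/p}C_X\|k\|_{L^p}\qquad\text{if }\delta\le\delta_0 .
\end{equation}
For $X=L^q$, apply Propositions \ref{P1} and \ref{P2} to $g=(f^*)^{q-1}$. For $X=L^{q,p}$, take
\[
g=(f^*)^{p-1}r^{-2p},\qquad s=\int_r^\infty(r/t)^{(N-1)\lambda_1}n_g\,\frac{dt}t,\qquad B=\lambda_1s .
\]
The function $r^{2p-2}n_g$ is nonincreasing, hence so is $r^{2p-2}s$. Therefore $\Gamma\ge(2p-2)s$, and $(s,B)$ is a pair for $g$. By \eqref{hardy} and the equality case of \eqref{low}, $\|\phi\|_{L^{p'}}\le C_X\|f\|_X^{p-1}$. This proves \eqref{near}.

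The constant $C_X$ is approached by radial functions. This holds by definition for $L^q$. For $L^{q,p}$, it suffices to truncate $|x|^{-\alpha}$, whose Hessian is $-\alpha|x|^{-N/p}A_1$. Thus \eqref{near} with $\varrho=1$, together with the equality statements in Propositions \ref{P1} and \ref{P2}, gives Theorem \ref{T4}.

Now take $\varrho$ from Lemma \ref{Lpos}. We have $C_X^p\ge(e^{-c_*}-o(1))D_X^p$ for both spaces, by Proposition \ref{P2} and because $M\to3^{-1/2}$. There are three cases.

If $\|\varrho\|_\vartheta<1/2$, we use $|f|\le\G k$. It gives $\|f\|_X^p\le\frac12D_X^p\E(f)^p$, and $\frac12<e^{-c_*}$.

If $\|\varrho\|_\vartheta\ge1/2$ and $\delta>\delta_0$, Proposition \ref{P3}, extended by density, and Lemma \ref{Lpos} give
\[
\|f\|_X^p\le e^{-c_*-c\delta_0+\eps}D_X^p\E(f)^p .
\]
We choose $\eps=c\delta_0/2$. In these first two cases, $\|f\|_X<C_X\E(f)$ for large $p$.

If $\delta\le\delta_0$, then \eqref{near} and Lemma \ref{Lpos} give $\|f\|_X^p\le e^{-c\delta}C_X^p\E(f)^p$.

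Both inequalities follow. Equality in Theorem \ref{T1} forces $\delta=0$, that is, $\varrho=1$ and $\E(f)=[f]$ after the transformation. Theorem \ref{T4} then identifies $f$. The converse follows from affine invariance and scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\varrho$ from Lemma \ref{Lpos}. We claim that $|f|\le\mathcal K*k$ for a kernel satisfying
\[
\mathcal K^*\le\sigma_N^{-1}(M\|\varrho\|_\vartheta)^{-1/p}|x|^{2-N}.
\]
The kernel of $\G$ is $p'\sigma_N^{-1}|x|^{2-N}$, and $(p')^pM\to e^{c_*}$. In the first two cases above, the claim therefore follows from $|f|\le\G k$ and from Proposition \ref{P3}(1), respectively. In the third case, we use \eqref{repr} with $\lambda=\lambda_1$. The rearrangement of $\varphi(x/|x|)|x|^{2-N}$ is $\|\varphi\|_{p'}|x|^{2-N}$. By Lemma \ref{Lnear} below, $\varphi=\|\Sigma_{\lambda_1}(\cdot)\|_\varrho^*$ satisfies $\|\varphi\|_{p'}\le e^{\bar\delta/p}\phi(1,\lambda_1)$. We conclude by \eqref{low} and Lemma \ref{Lpos}(2).

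Adams \cite[Theorem 2]{Ad} proved that, if $k$ is supported in a bounded domain $\Omega$, then
\[
\int_\Omega\exp\Big(\frac N{\sigma_N}\Big|\frac{|x|^{2-N}*k}{\|k\|_{L^p}}\Big|^{p'}\Big)\le C_N|\Omega| .
\]
We apply this to $k^*$ on the ball of volume $|\Omega|$. By \eqref{riesz}, $\mathcal K^**k^*$ majorizes $f^*$ on this ball, so it has the larger integral for every increasing convex integrand. This gives the inequality.

For sharpness, smooth truncations of $\log(1/|x|)$ give radial functions $u_t$ supported in the unit ball, with $u_t\ge t$ on $\{|x|<e^{-t}\}$ and $\E(u_t)^p=\sigma_NMt+O(1)$. Let $t\to\infty$.
\end{proof}

\section{A closer look at the anisotropic norms}\label{S4}
The following lemma says that a density can distinguish only a bounded number of directions. Its proof is a standard argument on low-degree influences. We write $P_V$ for the orthogonal projection onto $V$.

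\begin{lemma}\label{Lsub}
For each $\eps>0$ there is $J$ such that the following holds for large $N$. If $m_0\in L^2(\Sp)$ has mean zero, there is a subspace $V\subset\R^N$ with $\dim V\le J$ such that
\[
\Big|\int\big(\Psi(z)-\textstyle\int\Psi(z)\big)R\,m_0\,d\xi\Big|\le C(\eps+|P_V\nu|)\|R\|_2\|m_0\|_2
\]
for each $\nu\in\Sp$, each quadratic form $R$, and each even $\Psi$ with $|\Psi|,|\Psi'|\le1$.
\end{lemma}

We use it in two regimes.

\begin{lemma}\label{Lnear}
Let $\delta\le\delta_0$ with $\delta_0$ small, and let $0<\lambda\le3$. There is a continuous even function $\psi$ on $\Sp$, with $\int\psi\le\bar\delta$ and with $\psi=0$ if $\varrho=1$, that has the following properties.
\begin{enumerate}[(1)]
\item $\big(\|\Sigma_{\pm\lambda}(\nu)\|_\varrho^*\big)^{p'}\le\phi(1,\lambda)^{p'}\big(1+\psi(\nu)/(p-1)\big)$.
\item Let $0\le a\le C/(p\lambda)$, let $\Omega$ and $P$ be as in \eqref{mink}, and let $w>0$ satisfy $\int_{\partial\Omega}1/w\le P$. Then
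\[
\int_{\partial\Omega}\big(w-a\psi(\nu)/w\big)\ge(1-a\bar\delta)P .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Lfar}
Let $\|\varrho\|_\vartheta\ge1/2$, $\eps>0$ and $j=2/3-c_*$. For large $p$, there is a subspace $V$, of dimension bounded in terms of $\eps$, with the following property. For each symmetric $A$, the numbers $k=\|A\|_\varrho$ and $d=Nk-\tr A\in[0,2Nk]$ satisfy $|A^\circ|\le C(k+d)$ and
\begin{equation}\label{pucci}
-\frac23\,\nu\cdot A^\circ\nu\le\frac d{1-\eta}+\frac Np\,jk+C\eps(k+d)\qquad\text{if }|P_V\nu|\le\eps .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lsub}]
Assume that $\|R\|_2=\|m_0\|_2=1$. By \eqref{quad}, the integral is $C$-Lipschitz in $\nu$, so it suffices to treat $\nu\perp V$.

Write $\xi=Z/|Z|$, with $Z$ a standard Gaussian vector. The functions $\Psi$ form a compact set in Gaussian $L^4(\R)$. Up to an error $C\eps+o(1)$, we may therefore replace $R(\xi)$ by $R(Z)/N$, and the first factor by $\pi(Z\cdot\nu)$. Here $\pi$ is an even polynomial of degree at most $D(\eps)$, with Gaussian mean zero and bounded $L^4$ norm. We may then replace $m_0(Z/|Z|)$ by its orthogonal projection $m_1$ onto the polynomials of degree at most $D+2$.

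The matrix $\mathbb E[\nabla m_1\otimes\nabla m_1]$ has trace at most $D+2$. Let $V$ be spanned by its eigenvectors with eigenvalue greater than $\eps^2$. For $\nu\perp V$, the Gaussian Poincar\'e inequality shows that $m_1$ is within $\eps$ in $L^2$ of a function $m_2$ that has mean zero and does not depend on $Z\cdot\nu$. Averaging $\pi(Z\cdot\nu)R(Z)$ over $Z\cdot\nu$ gives a constant, since $\pi$ is even with mean zero. Hence $\mathbb E[\pi(Z\cdot\nu)R(Z)m_2]=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lnear}]
Let $\lambda=\lambda(\tau)$, $h=h_\tau$ and $\bar h=\bar h_\tau$. Set
\[
F=|Q_\tau|^p-p\bar hQ_\tau+(p-1)\bar h^{p'},\quad l(\nu)=-\frac1{M_\tau}\int Fm,\quad K(\nu)=\sup_{\|R\|_2\le1}\int(h-\bar h)Rm,
\]
where $R$ runs over quadratic forms.

\emph{Step 1. Estimates for $l$ and $K$.} Where $Q_\tau\ge0$, the functions $F$ and $h-\bar h$ and their first two derivatives in $z$ are $O(\tau(1+z^2))$. We differentiate along great circles and use \eqref{quad}. This yields
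\begin{equation}\label{lK}
|l|+|\nabla l|+\|\nabla^2l\|_{\rm op}+K+|\nabla K|\le C\tau(\|m\|_2+T),
\end{equation}
where $T(\nu)=N^2\int_{\{Q_\tau<0\}}(1+|Q_\tau|^p)|m|\,d\xi$. By Lemma \ref{Lrad} and Schur's test, $\|T\|_2=o(1)\|m\|_2$. Also $\|T\|_\infty=o(1)$, since $|m|\le L$.

By Lemma \ref{Lrad} again,
\[
\int l\,d\nu=\frac\eta{M_\tau}\int F=\eta\big(\tau-\tfrac12\log(1+2\tau)+o(1)\big)\le0.83\,\eta .
\]
Apply Lemma \ref{Lsub} to $m_0=m+\eta$ and to a fixed multiple of $(Q_\tau)_+^{p-1}$. Since $\int|P_V\nu|^2d\nu\le J/N$ and $\eps$ is arbitrary, we obtain
\[
\int K^2d\nu\le C\eta^2+o(1)\|m\|_2^2 .
\]

\emph{Step 2. Proof of (1).} Given $A$, write $Q=\xi\cdot A\xi=Q_\tau+R/p$. On $\{\varrho>L\}$, we use $|Q|^p\ge p\bar hQ-(p-1)\bar h^{p'}$. Elsewhere, we use the convexity inequality
\[
|Q|^p\ge phQ-(p-1)|Q_\tau|^p+c\min(R^2,|R|)\,\mathbf 1_{\{|z|\le1\}} .
\]
For small $\delta_0$, the set $\{|z|\le1,\ \varrho_1\ge1/2\}$ has measure at least $1/2$. By \eqref{quad}, $|R|\ge c\|R\|_2$ on half of it. By isotropy, $\varrho-\varrho_1$ and $-m$ have the same integral against each quadratic form, constants included. Integrating against $\varrho$, we find
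\[
\|A\|_\varrho^p-p\int hQ+(p-1)M_\tau\ge\int Fm+\int(h-\bar h)Rm+c\min(\|R\|_2^2,\|R\|_2).
\]
By \eqref{lK}, $K$ is small. Hence the right-hand side is at least $-M_\tau\psi$, where $\psi=l+C_1K^2$ for a suitable $C_1$. Maximizing $p\int hQ-\|A\|_\varrho^p$ over $A$ gives (1) for $\Sigma_\lambda$. Step 1 gives $\int\psi\le\bar\delta$.

For $\Sigma_{-\lambda}$, note that
\[
\Sigma_{-3}=\int\big(\tfrac32(N+2)(z^2-1)-2N+3\big)\,\xi\otimes\xi\,d\xi ,
\]
and that the function in parentheses has $L^2$ norm less than $3N$. Moreover, $\|Q\|_2^2\le\|A\|_\varrho^2+C\|m\|_2\|Q\|_2^2$. Thus $\|\Sigma_{-3}\|_\varrho^*\le4N-3$. Since $\|\Sigma_0\|_\varrho^*=N$, convexity gives $\|\Sigma_{-\lambda}\|_\varrho^*\le\tr\Sigma_\lambda\le\|\Sigma_\lambda\|_\varrho^*$.

\emph{Step 3. Proof of (2).} We have $a\tau\le C/p$. By \eqref{lK} and Taylor's formula,
\[
a\psi(\nu)\le\chi(\omega)+\tfrac12(1-\nu\cdot\omega),\qquad\text{where }\chi=al+2C_1aK^2+Ca^2|\nabla l|^2 .
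\]
By Step 1, $|\chi|\le C/p$ and $\int(\chi+\chi^2)\le a\bar\delta$. In particular, $1-a\psi(\nu)\ge(1-\chi(\omega))(\nu\cdot\omega)^2$ when $\nu\cdot\omega>0$. The AM-GM inequality and \eqref{wulff} now give
\[
\int_{\partial\Omega}\Big(w-\frac{a\psi}w\Big)\ge2\int_{\partial\Omega}\sqrt{1-a\psi}-P\ge P\Big(2\int_\Sp\sqrt{1-\chi}-1\Big)\ge(1-a\bar\delta)P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfar}]
Assume that $k=1$, and set $Q=\xi\cdot A\xi$ and $R=p(Q-1)$. Then $\int R\varrho=-pd/N$ and $R\le|Q|^p-1$, so $\int|R|\varrho\le2+d$. By \eqref{quad} and Lemma \ref{Lpos}(3), $\|R\|_2\le C(1+d)$. The variance of $R$ equals $2p^2|A^\circ|^2/(N(N+2))$, which proves the bound on $A^\circ$.

Let $\Psi=\sqrt3\,e^{-z^2}$ and $\Psi_1=\Psi\log\Psi-\Psi+1$. Young's inequality gives $\Psi R\le|Q|^p-1+\Psi_1+O(1/p)$. We use this on $\{\varrho\le L\}$, and $R\le|Q|^p-1$ elsewhere. Integration against $\varrho$ gives
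\[
-\frac{pd}N+\int(\Psi-1)R\,\varrho_1\le\int\Psi_1\varrho_1+o(1).
\]
Take $V$ from Lemma \ref{Lsub}, with $m_0=\varrho_1-(1-\eta)$. For $|P_V\nu|\le\eps$, we may replace $\varrho_1$ by $1-\eta$ in both integrals, with an error $C\eps(1+d)$. The conditional mean of $R$ given $z$ is $\int R+\frac p{N-1}(z^2-1)\,\nu\cdot A^\circ\nu$. Finally, $\int\Psi\to1$, $\int\Psi z^2\to1/3$ and $\int\Psi_1\to\log\sqrt3-1/3=j$. This yields \eqref{pucci}.
\end{proof}

\section{Symmetrization: proof of Proposition \ref{P1}}\label{S5}
By density and Fatou's lemma, we may assume that $f\in C_c^\infty$. It suffices to prove that
\begin{equation}\label{young}
\int f^*g\le\frac1p\|k\|_{L^p}^p+\Big(\frac1{p'}+\frac{\bar\delta}p\Big)\|\phi\|_{L^{p'}}^{p'},
\end{equation}
since \eqref{PS} follows by optimizing over multiples of $f$.

Let $u=|f|$. For $0<t<\max u$, define $r(t)$ by $|\{u>t\}|=\omega_Nr(t)^N$, and set $P=\sigma_Nr(t)^{N-1}$. We evaluate $s,B,\Gamma,\phi$ and $b_0$ at $r(t)$ on the level $\{u=t\}$. Almost every level is regular, and the coarea formula shows that $w=|r'(t)||\nabla u|$ satisfies $\int_{\{u=t\}}1/w\le P$. By the isoperimetric and Cauchy--Schwarz inequalities, $\int_{\{u=t\}}w\ge P$. The layer cake formula gives
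\begin{equation}\label{cake}
\int f^*g=\int\big(\Gamma+(N-1)B\big)\frac Pr\,dt .
\end{equation}

Set $D(t)=-\int_{\{u>t\}}\Delta u$. This function is continuous, since $\Delta u=0$ a.e.\ on $\{u>0,\ \nabla u=0\}$. At regular levels, it equals $\int_{\{u=t\}}|\nabla u|\ge0$. As $S(t)=s(r(t))$ is nondecreasing, Fubini's theorem gives
\begin{equation}\label{tal}
-\int_{\{u>0\}}s\,\Delta u\ge\int D\,dS\ge\int\frac\Gamma r\int_{\{u=t\}}w\ dt .
\end{equation}

Call a level \emph{steep} if $B>0$ and $r|r'|b_0\le1$, and \emph{flat} otherwise. Let $\nu=-\nabla u/|\nabla u|$. Since $|\nabla u|H=-(I-\nu\otimes\nu):D^2u$, Lemma \ref{Lnear}(1) and Young's inequality give
\[
-s\Delta u+B|\nabla u||H|\le\frac{k^p}p+\Big(\frac1{p'}+\frac{\psi(\nu)}p\Big)\phi^{p'}\qquad\text{on steep levels},
\]
where $\psi$ corresponds to $\lambda=B/s$. On flat levels, we use $-s\Delta u\le k^p/p+(Ns)^{p'}/p'$ instead. We integrate these inequalities over $\{u>0,\ \nabla u\ne0\}$, and use the coarea formula, \eqref{tal} and \eqref{mink}. The result is
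\[
\int\mathcal I(t)\,dt\le\frac1p\|k\|_{L^p}^p ,
\]
where, with $a=r|r'|\phi^{p'}/(p\Gamma)$,
\[
\mathcal I=\begin{cases}
\displaystyle\frac\Gamma r\int_{\{u=t\}}\Big(w-\frac{a\psi}w\Big)+(N-1)B\frac Pr-\frac{\phi^{p'}}{p'}P|r'|&\text{on steep levels},\\[3mm]
\displaystyle\frac\Gamma r\int_{\{u=t\}}w-\frac{(Ns)^{p'}}{p'}P|r'|&\text{on flat levels}.
\end{cases}
\]

On a steep level, $\phi^{p'}\le CNsb_0$ by \eqref{leg}. Hence $a\le CNs/(p\Gamma)\le C/(p\lambda)$, and Lemma \ref{Lnear}(2) applies. On a flat level, \eqref{low} and convexity give
\[
\frac{\phi^{p'}-(Ns)^{p'}}{p'}\,|r'|\ge(N-1)Bb_0|r'|\ge(N-1)\frac Br .
\]
In both cases,
\[
\mathcal I\ge\big(\Gamma+(N-1)B\big)\frac Pr-\Big(\frac1{p'}+\frac{\bar\delta}p\Big)\phi^{p'}P|r'| .
\]
Since $\int\phi^{p'}P|r'|\,dt\le\|\phi\|_{L^{p'}}^{p'}$, this and \eqref{cake} prove \eqref{young}.

We turn to the equality case. Normalize $f$ so that \eqref{young} is an equality, and let $f_i\in C_c^\infty$ tend to $f$ in $\W$. For $\varrho=1$, the proof above discards the nonnegative measure $D_i\,dS_i-(\Gamma P/r)(r_i(t))\,dt$. Its mass must therefore tend to zero.

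The distribution function of $f$ is continuous. Hence $r_i\to r$ and $D_i\to D$ locally uniformly on $(0,\sup f^*)$, where $D(t)=-\int_{\{|f|>t\}}\operatorname{sgn}f\,\Delta f$. In the limit, $D\,dS=(\Gamma P/r)\,dt$, that is, $D=P/|r'|$. For each $t_0>0$, it follows that
\[
\int_{\{|f|>t_0\}}|\nabla f|^2=\int_{t_0}^{\sup f^*}D\,dt=\int_{\{f^*>t_0\}}|\nabla f^*|^2 .
\]
The Brothers--Ziemer theorem \cite{BZ} states that equality in the P\'olya--Szeg\H o inequality forces a nonnegative function to be a translate of its rearrangement, provided the critical set of the latter is null between its extreme values. We apply it to $(|f|-t_0)_+$ and let $t_0\to0$. Thus $|f|$ is a translate of $f^*$. As $f^*$ is locally bounded away from zero, $f$ has constant sign.\qed

\section{The radial problem: proof of Proposition \ref{P2}}\label{S6}
We minimize $\|\phi\|_{L^{p'}}$ under a constraint that guarantees a pair. We then show that the constraint is inactive for the worst $g$.

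Let $g\ge0$ be radial, nonzero and in $L^{q'}$. Set $n=n_g$ and $v=(-\Delta)^{-1}g$. Call a measurable $B$ \emph{admissible} if $\kappa:=(N-1)B/n\in[0,3/4]$, with $B=0$ where $n=0$. Set $\Gamma=n-(N-1)B$ and $s=\int_r^\infty\Gamma\,dt/t$. Since $r^{N-2}n$ is nondecreasing, $n\le(N-2)v$. Hence
\[
v/4\le s\le v,\qquad n\le4Ns,\qquad B\le3s,\qquad\Gamma\ge(N-1)B/3\ge pB/2 .
\]
Let $\RR(g)$ be the minimum of $\|\phi(s,B)\|_{L^{p'}}$ over admissible $B$. It exists by convexity and weak compactness. Set $\RR_*=\sup\RR(g)/\|g\|_{L^{q'}}$, which is finite by the Hardy--Littlewood--Sobolev inequality. In this section, primes on functions denote derivatives in $x=N\log r$.

\emph{Step 1. Optimality conditions.} Let $B$ be a minimizer, with $\tau,b,b_0$ as in \eqref{defb}. Let $\tilde b(r)$ be the mean of $b(1-\tau/p)$ over the ball of radius $r$, so that
\begin{equation}\label{tb}
\tilde b'=b(1-\tau/p)-\tilde b .
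\end{equation}
If $\hat B$ is admissible for some $\hat g$, Fubini's theorem gives
\[
\int\big(N(1-\tau/p)b\hat s+(N-1)b\hat B\big)=\int\big(\tilde b\hat\Gamma+(N-1)b\hat B\big)\ge\int\beta\,n_{\hat g}=\int U\hat g,
\]
where $\beta=\frac14\tilde b+\frac34\min(b,\tilde b)$ and $U=\int_r^\infty\beta(t)\,t\,dt$. By \eqref{leg}, $B$ minimizes the left-hand side when $\hat g=g$, so equality holds for it. By H\"older's inequality,
\begin{equation}\label{sub}
\int U\hat g\le\RR(g)^{p'-1}\RR(\hat g),\qquad\text{with equality for }\hat g=g .
\end{equation}
In particular, $\RR$ is monotone, and replacing $g$ by $U^{q-1}$ does not decrease $\RR(g)/\|g\|_{L^{q'}}$. Also, almost everywhere, $B=0$ where $b>\tilde b$, and $(N-1)B=3n/4$ where $b<\tilde b$.

Assume now that $g$ is nonincreasing, so that $n>0$. By Lemma \ref{Lrad}, $\ell\ge1.3\tau$, hence $b(1-\tau/p)\ge b_0$. As $b_0$ is strictly decreasing, $\tilde b>b_0$. This rules out $B=0$, since $b=b_0$ there. Therefore $b=\min(\tilde b,b_1)$, where $b_1$ is the value given by \eqref{defb} for $\kappa=3/4$. It follows that $b,\tau$ and $B$ are locally Lipschitz, and that $(s,B)$ is a pair for $g$ with $\Gamma>0$.

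\emph{Step 2. The supremum $\RR_*$ is attained.} We follow Lieb \cite{Li}; constants in this step may depend on $N$ and $p$. Take a maximizing sequence of nonincreasing $g_i$ with $\|g_i\|_{L^{q'}}=1$. By \eqref{hardy},
\[
\RR(g_i)^{p'}\le C\|r^2g_i\|_{L^{p'}}^{p'}\le C\sup_r\,(r^{N/q'}g_i)^{p'-q'} .
\]
After dilations, we may assume that $g_i(1)\ge c$ and, by Helly's theorem, that $g_i\to g\ne0$ a.e. Since $g_i\le Cr^{-N/q'}$, the Newton potentials of $|g_i-g|$ tend to zero pointwise. Hence so do the optimal functions $\phi_i$ for $|g_i-g|$. With $\phi$ optimal for $g$, we have $\RR(g_i)\le\RR(g+|g_i-g|)\le\|\phi+\phi_i\|_{L^{p'}}$. The Brezis--Lieb lemma gives
\[
\RR_*^{p'}\le\RR(g)^{p'}+\RR_*^{p'}\big(1-\|g\|_{L^{q'}}^{q'}\big)^{p'/q'} .
\]
Since $p'>q'$, the function $g$ is a maximizer.

In Steps 3 and 4, $g$ is any maximizer. By \eqref{sub} and the equality case of H\"older's inequality, $g$ is a multiple of $U^{q-1}$.

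\emph{Step 3. A Pohozaev identity.} Set $\mu=r^{N-2}n$, $\theta=1-\mu'/\mu\in[0,1)$ and $\zeta=-(q-1)U'/U$. Since $\mu'=r^Ng/N$, we have $\theta'=(1-\theta)(\zeta-\theta)$. We claim that
\begin{equation}\label{theta}
\theta'\ge0\qquad\text{wherever }\kappa\ge0.7 .
\end{equation}
Consider
\[
J=\frac{\phi^{p'}-N\tilde bs}{p'}+\tilde b\Gamma=\beta n-\frac{(N-1)bB}p+\frac{Ns\tilde b'}{p'} .
\]
Since $\kappa=3/4$ on the open set $\{b<\tilde b\}$, we have $(N-1)bB'+\tilde b\Gamma'=\beta n'$ a.e. Together with \eqref{leg}, \eqref{tb} and $Ns'=-\Gamma$, this gives $J'+J=\beta(n'+n/p')$. Using $NU'=-r^2\beta$ and $(U\mu')'=qU'\mu'+U\mu'$, we obtain
\[
(r^NJ)'=-NU'(\mu'-\mu/q)=\frac Nq(U\mu\theta)' .
\]
Both $r^NJ$ and $U\mu\theta$ are integrable in $x\in\R$, by the H\"older and Hardy inequalities. Hence $r^NJ=\frac NqU\mu\theta$. Dividing by $r^N\beta n=-NU'\mu$ gives
\[
\Big(1-\frac1q\Big)\frac\theta\zeta=1-\frac1\beta\Big[\frac bp\Big(\kappa+\frac{Ns\tau}{p'n}\Big)+\frac{Ns}{p'n}(\tilde b-b)\Big].
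\]
We have $Ns\tau/n=(\frac12+o(1))\kappa$ and $Ns/n\ge1/4$. If $\kappa\ge0.7$, the bracket is therefore at least $\tilde b/p\ge\beta/q$. Thus $\theta\le\zeta$, which is \eqref{theta}.

\emph{Step 4. The constraint is inactive.} Set $\gamma=-s'/s=(2+o(1))\tau(1/\kappa-1)$. From $\kappa=(N-1)\lambda s/n$, we get
\[
\kappa'/\kappa=\lambda'/\lambda-\gamma+\theta-2/N,\qquad\lambda'/\lambda=(1+o(1))\tau'/\tau .
\]
Where $\kappa<3/4$, we have $b=\tilde b$, so \eqref{defb} and \eqref{tb} give $(\ell(\tau))'=\gamma-\tau/p'$. By Lemma \ref{Lrad}, on $\{0.7\le\kappa<3/4\}$,
\begin{equation}\label{ode}
\frac{\tau'}\tau=\frac{1+2\tau}3\Big(\frac2\kappa-3\Big)+o(1)\le-0.04,\qquad
\big|\kappa'-\Xi+(\kappa-0.71)(1-\theta)\big|\le\eps_p ,
\end{equation}
where $\Xi=\frac23(1-\tau)-0.71(1-\theta)$ and $\eps_p=o(1)$. Almost everywhere on $\{\kappa=3/4\}$, we have $\lambda'/\lambda=\frac23\tau-\theta+o(1)$. If also $\Xi>0$, then $\theta>0.06+0.9\tau$, and again $\tau'/\tau\le-0.04$.

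Suppose that $\kappa(x_1)=3/4$. We first exclude that $\kappa\ge0.74$ on $(-\infty,x_1]$. The function $y=(p-1)\log(\tilde b/b_0)$ is positive, and it is bounded because $\gamma\le4$. By \eqref{tb}, it would satisfy $y'\le\gamma-\tau/p'\le-\tau/5$ on this half-line. Then $\tau$ and $\gamma$ would be integrable near $-\infty$. So $b_0$ would have a finite limit there, and $\tilde b$ would have the same limit. Thus $y$ would be positive and decreasing, with limit $0$ at $-\infty$, which is impossible.

Hence there is an interval on which $\kappa$ passes from $0.74$ to $0.75$, staying strictly between these values in its interior. Suppose that $\Xi\le\eps_p$ on this interval. By \eqref{ode}, $\kappa'\le2\eps_p-0.03(1-\theta)$ there. After time $30$, we have $\tau<1/2$, so $1-\theta\ge0.4$ and $\kappa'<0$. The total increase of $\kappa$ is then at most $60\eps_p<0.01$, a contradiction.

So there is a point where $\Xi>\eps_p$ and $\kappa>0.71$. These two inequalities persist for all larger $x$. Indeed, while they hold, $\tau'\le-0.04\tau$ and $\theta'\ge0$, so $\Xi$ increases; and $\kappa$ cannot decrease to $0.71$, by \eqref{ode}. Therefore $\tau$ and $\gamma$ decay exponentially. This contradicts $s(+\infty)=0$.

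\emph{Step 5. Conclusion.} For a maximizer, we have shown that $\beta=b=\tilde b$ and $b'=-\tau b/p$. This means that $-D^2U=bA_\tau$, with $\nu$ the radial direction. Hence $U\in\W$ and $[U]=\RR(g)^{p'-1}$. By \eqref{sub}, $\RR_*=\|U\|_{L^q}/[U]\le\Crad$. Conversely, Proposition \ref{P1} gives $\Crad\le\RR_*$. Thus $U$ attains $\Crad$. Each maximizer $g$ is a multiple of $U^{q-1}$, hence $C^1$ with negative derivative.

It remains to bound $\RR_*$ from below. For any $g$ and any admissible $B$, we have $(N-1)B=-N(v-s)'$ and $-v'/v\le1$. Integration by parts gives
\[
\int(N-1)B\,v^{p'-1}\ge N\Big(1-\frac1{p-1}\Big)\int(v-s)v^{p'-1}.
\]
With \eqref{low} and H\"older's inequality, this yields $\RR(g)\ge(1-\frac1{p-1})M^{-1/p}\|\G g\|_{L^{p'}}$. By duality and \eqref{riesz}, $\RR_*^p\ge(\sqrt3/e-o(1))D_{L^q}^p$.\qed

\section{Densities far from uniform: proof of Proposition \ref{P3}}\label{S7}
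It suffices to obtain the result with $C\eps$ in place of $\eps$. Throughout, $A=-D^2f$ and $d=Nk-\tr A$.

(1) By Lemma \ref{Lfar} applied to $\pm A$, there is $a=\frac23(1-\eta)+O(\eps)$ such that
\[
|\tr A-a\,\nu\cdot A^\circ\nu|\le N\Big(1+\frac{(1-\eta)j+C\eps}p\Big)k\qquad\text{if }|P_V\nu|\le\eps .
\]
The remaining $\nu$ form a set of exponentially small measure, and for them the left-hand side is at most $CNk$. By \eqref{repr}, with $\nu=x/|x|$,
\[
\int|x|^{2-N}(\tr A-a\,\nu\cdot A^\circ\nu)(y+x)\,dx=\sigma_N(N-2)\Big(1+\frac aN+\frac a{N-2}\Big)f(y).
\]
The rearrangement of $\varphi(\nu)|x|^{2-N}$ is $\|\varphi\|_{N/(N-2)}|x|^{2-N}$. We thus obtain the assertion, with a factor whose $p$-th power is at most
\[
\exp\big((1-\eta)j-2ap/N+C\eps\big)\le\exp\big(-(1-\eta)c_*+C\eps+C\alpha\big).
\]

(2) For $\alpha\le\alpha_0$, we use (1) and \eqref{riesz}. Let $\alpha\ge\alpha_0$. Set $\Theta_1=1-(1-\eta)(c_*-\eps)/p$, and write $f=f_1+f_2$ with $f_2=f\,\mathbf 1_{\{|f|>\Theta_1\G k\}}$.

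\emph{Claim.} There is $\eps'>0$ such that, for large $p$,
\begin{equation}\label{claim}
k^*(r)\le r^{-\alpha-2}\max(r,1/r)^{\eps'}\ \ \forall r>0\quad\Longrightarrow\quad f_2^*(1)\le(1-\eps')/\alpha .
\end{equation}

Let us first deduce (2). By scaling, the claim gives
\[
f_2^*(r)\le\frac{1-\eps'}\alpha\,r^{-\alpha}\hat k(r),\qquad \hat k(r)=\sup_t\,t^{N/p}k^*(t)\min(t/r,r/t)^{\eps'} .
\]
Since $k^*$ is nonincreasing, $\hat k(r)^p\le CN\int k^*(t)^pt^{N-1}\min(t/r,r/t)^{\eps'p}\,dt$. Integrating in $dr/r$, we obtain
\[
\|f_2\|_{L^{q,p}}\le(1-\eps'+o(1))\,\alpha^{-1}\|k\|_{L^p}.
\]
Monotonicity of $f_2^*$ also gives $\|f_2\|_{L^q}\le\omega_N^{-2/N}\|f_2\|_{L^{q,p}}$. Evaluating $\G(|x|^{-N/p}\mathbf 1_{\{1<|x|<N\}})$ on the unit ball shows that $D_{L^q}\ge(1-o(1))\alpha^{-1}\omega_N^{-2/N}$. Hence $\|f_2\|_X^p=o(1)D_X^p\|k\|_{L^p}^p$ for both spaces. Since $\|f\|_X^p\le\|f_1\|_X^p+\|f_2\|_X^p$ and $|f_1|\le\Theta_1\G k$, (2) follows.

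We prove the claim by contradiction. Take a sequence of counterexamples with $p\to\infty$ and $\eps'\to0$, along which $\alpha$ converges. After possibly changing the sign of $f$, there is a set $Y$ with $\omega_N/4\le|Y|\le\omega_N$ on which
\[
f>\Theta_1\G k\qquad\text{and}\qquad f>(1-\eps')/\alpha .
\]
We start with $|Y|=\omega_N/2$. Let $y$ be uniform in $Y$, and let $W$ be an independent centered Gaussian vector with covariance $I/N$. For $t>0$, we evaluate all functions at $x=y+tW$. Set $\jt=\sqrt{1+t^2}$ and $F(t)=\mathbb Ef(x)$. The heat equation gives
\begin{equation}\label{heat}
-F'(t)/t=\mathbb E(k-d/N),\qquad\int_0^\infty\mathbb Ek\ t\,dt=\mathbb E\,\G k(y).
\end{equation}

\emph{Step 1. The limiting profile.} By Riesz's inequality, $\mathbb Ek^i$ can only increase if $k$ is replaced by $k^*$ and $Y$ by a centered ball. After this replacement, $|x|$ concentrates at $\jt$. The hypothesis in \eqref{claim} thus gives, for $i=1,2$ and locally uniformly in $t$,
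\[
\mathbb Ek^i\le\jt^{-i(\alpha+2)}+o(1),
\]
as well as $\mathbb Ek\le C\jt^{-2-\alpha/2}$ for all $t$. On the other hand, $\int\mathbb Ek\,t\,dt\ge F(0)\ge1/\alpha-o(1)$, while $\int\jt^{-\alpha-2}t\,dt=1/\alpha$. Hence $\mathbb Ek-\jt^{-\alpha-2}\to0$ in $L^1(t\,dt)$. Since $f>\Theta_1\G k$ on $Y$, \eqref{heat} also gives
\begin{equation}\label{dup}
\int_0^\infty\frac{\mathbb Ed}{1-\eta}\,t\,dt\le\frac{\alpha+2}\alpha(c_*-\eps)+o(1).
\end{equation}
In particular, $-F'/t\to\jt^{-\alpha-2}$ in $L^1_{\rm loc}(0,\infty)$. Since $F''=-\mathbb E[W\cdot AW]$ and $|W|^2\to1$ in $L^2$, we obtain
\begin{equation}\label{dist}
-\mathbb E[W\cdot A^\circ W]=F''-F'/t+o(1)\longrightarrow(\alpha+2)t^2\jt^{-\alpha-4}\quad\text{in }\mathscr D'(0,\infty).
\end{equation}

\emph{Step 2. Localization.} Fix a compact interval $I\subset(0,\infty)$ and a small $\eps_2>0$. We show that, after shrinking $Y$, there are sets $E_t$, $t\in I$, such that
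\begin{equation}\label{loc}
|E_t|\le\omega_N\big((1+C\eps_2)\jt\big)^N
\end{equation}
and $\mathbb P(x\notin E_t)$ is exponentially small in $N$, uniformly in $t\in I$.

By Step 1, along a subsequence, $k\to\jt^{-\alpha-2}$ in probability for almost every $t$. Choose finitely many such times $t_i$, so that each $t\in I$ satisfies $t_i^2=t^2+e^2$ for some $i$ and some $e\in[\eps_2,2\eps_2]$. The set
\[
K_i=\big\{k>((1+\eps_2)\langle t_i\rangle)^{-\alpha-2}\big\}
\]
has volume at most $\omega_N((1+2\eps_2)\langle t_i\rangle)^N$, and it contains $y+t_iW$ with probability tending to one. After removing at most half of $Y$, this probability is at least $1/2$ for every $y\in Y$ and every $i$. Step 1 still applies to the smaller set.

Let $u(x)=\mathbb P(x+eW\in K_i)$, so that $\int u=|K_i|$. For each $y\in Y$, the point $y+tW$ lies in $\{u\ge1/4\}$ with probability at least $1/4$. By Gaussian concentration, it lies within distance $\eps_2^2$ of this set, outside an event of exponentially small probability. The Cauchy--Schwarz inequality gives $u(x_1)^2\le u(x_2)\exp(N|x_1-x_2|^2/e^2)$. We may therefore take $E_t=\{u\ge\exp(-N\eps_2^2)/16\}$, and \eqref{loc} follows from Markov's inequality.

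\emph{Step 3. The contradiction.} Fix a small $\eps_1>0$, and take $V$ from Lemma \ref{Lfar} for $\eps_1$. Consider the compression of $A^\circ(x)$ to $V^\perp$. Let $Z(x)\subset V^\perp$ be spanned by its eigenvectors whose eigenvalues exceed $\eps_1(k+d)$ in modulus. Since $|A^\circ|\le C(k+d)$, we have $\dim Z(x)\le C\eps_1^{-2}$.

Set $\omega=W/|W|$. For a fixed subspace $Z$ of bounded dimension and $a$ in a compact subset of $(0,1)$, we have $\mathbb P(|P_Z\omega|^2>a)\le(1-a)^{N/2}\exp(o(N))$. The joint law of $(x,W)$ is dominated by the product of $dx/|Y|$ and the law of $W$. Hence, by \eqref{loc},
\[
\mathbb P\Big(x\in E_t,\ |P_{Z(x)}\omega|^2>\frac{t^2}{\jt^2}+\eps_1\Big)\le(1+C\eps_2)^N(1-\eps_1)^{N/2}\exp(o(N)).
\]
This is exponentially small if $\eps_2\ll\eps_1$. So are the probabilities that $|P_V\omega|>\eps_1$ and that $||W|^2-1|>\eps_1$. Outside all these events, \eqref{pucci} applied in $Z(x)$ gives
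\[
-W\cdot A^\circ W\le\frac32\,\frac{t^2}{\jt^2}\Big(\frac d{1-\eta}+(\alpha+2)jk\Big)+C\eps_1(k+d).
\]
The exceptional events contribute $o(1)$ to the expectation, because $|A^\circ|\le CNk$ and $\mathbb Ek^2$ is bounded.

Let $\chi$ be smooth and supported in $I$, with $0\le\chi\le1$. We take expectations and integrate against $\chi(t)\jt^2dt/t$. By \eqref{dup}, \eqref{dist} and the identity $c_*+j=2/3$, we find in the limit
\[
\int\chi\,\jt^{-\alpha-2}\,t\,dt\le\frac1\alpha\Big(1-\frac32\eps\Big)+C_{I,\alpha_0}\,\eps_1 .
\]
Letting $\eps_1\to0$ and then $\chi\uparrow1$ gives $1\le1-\frac32\eps$. This contradiction proves the claim.\qed

\end{document}
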